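\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand\N{\mathcal N}
\newcommand\G{\mathcal G}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\R{\mathbb R}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\ham{\mathfrak{ham}}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spl}{Sp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Manifolds of symplectic arrangements as coadjoint orbits}
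\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symplectic arrangement is a finite family of closed symplectic submanifolds which meet along symplectic submanifolds. They need not be nested.
We show that the clean arrangements of a prescribed local type, constant along each member, form a Fr\'echet manifold whose connected components are, up to relabeling, coadjoint orbits of the Hamiltonian group.
The same holds for isolated intersections of finite multiplicity.
This extends the theorem of Haller and Vizman on symplectic nonlinear flags.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected symplectic manifold, compact or not.
By a symplectic arrangement in $M$ we mean a family $\N=(N_1,\dotsc,N_r)$ of closed connected symplectic submanifolds which contains, with any two members, all connected components of their intersection.
We will describe the coadjoint orbits of the Hamiltonian group that such families give rise to.

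Several classes of coadjoint orbits of this group have been modeled on spaces of submanifolds.
Symplectic submanifolds are treated in \cite[Theorem~3]{HV04}, and weighted isotropic ones in \cite{W90,Lee,GBV}, see also \cite{HV25,CV}.
Haller and Vizman passed from one submanifold to a nested sequence: for closed $M$, each connected component of a manifold of symplectic nonlinear flags is a coadjoint orbit \cite[Theorem~4.5]{HV20}.
The analogue for weighted isotropic flags is in \cite{HV23}.
The proofs proceed by induction along the flag, and thus depend on the nesting.

Symplectic submanifolds which cross each other have local invariants.
For generic double points these were determined by Domitrz, Janeczko and Zhitomirskii \cite{DJZ}.
Neighborhood theorems are available for orthogonal and normal crossings \cite{Gu,TMZ} and for stratified subspaces \cite{KTZ}.
Transitivity on orthogonal configurations of surfaces is a familiar tool in dimension four, see for instance \cite{AKP}.
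Here we assume neither orthogonality nor transversality, and the local models need not be linearizable.

We call an arrangement homogeneous if, for each member $N$, the jets of the members containing $N$ have the same symplectic type at all points of $N$.
Flags are homogeneous, and so are all arrangements with isolated intersections.
Suppose that $\N$ is homogeneous and its members intersect cleanly, or that its members meet in isolated points of finite multiplicity.
We will show that the space $\Arr_\N(M)$ of all arrangements of the same type is a Fr\'echet manifold, that it is locally cut out by a condition on jets of finite order, and that the action of $\Ham_c(M)$ on it admits local smooth sections.
Any choice of nonzero weights $\lambda_a$ provides a symplectic form on this manifold, with moment map
\[
J\colon\Arr_\N(M)\to\ham_c(M)^*,\qquad
\langle J(\N),f\rangle=\sum_{a=1}^r\lambda_a\int_{N_a}f\,\omega^{n_a},
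\]
where $2n_a=\dim N_a$.
Up to a finite group of relabelings, $J$ identifies every connected component with a coadjoint orbit, see Theorem~\ref{T:main}.
For flags in a closed manifold, with all weights equal to one, this is the theorem of Haller and Vizman.

The type has to be prescribed: the Hamiltonian orbit contains all small smooth deformations only when any two members are nested or disjoint.
Moreover, the statement above becomes false if homogeneity is omitted, or if tangencies of infinite order are admitted.
Tangencies of finite order along submanifolds of positive dimension are left open.

Section~\ref{S:arr} introduces arrangements and our two tools, an extension operator and bundles of adapted frames.
In Section~\ref{S:mfd} these are combined to construct charts on $\Arr_\N(M)$.
Section~\ref{S:orbits} contains the main theorem and a discussion of its hypotheses.
The extension operator rests on a smooth version of a lemma of Conca and Herzog \cite{CH}, which is proved in the appendix.

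\section{Symplectic arrangements}\label{S:arr}

Throughout, $\dim M=2n$ and $i_{X_f}\omega=df$.
Closed submanifolds are compact and have no boundary.
A function or section has \emph{order $\geq k$} at a point if its derivatives of order less than $k$ vanish there.
Two submanifolds have \emph{contact of order $k$} at a point if their $k$-jets agree there.

We write $\Gr_S(M)$ for the Fr\'echet manifold of submanifolds diffeomorphic to a closed manifold $S$, see \cite[Theorem~44.1]{KM}.
For a closed symplectic submanifold $N$ we put $\nu=TN^\omega$, and we identify $\nu^*$ with the annihilator of $TN$.
Fix a complete Riemannian metric on $M$.
The submanifolds near $N$ are the \emph{graphs} $\{\exp\xi(x):x\in N\}$ of small sections $\xi\in\Gamma(\nu)$, and this is a chart for $\Gr_N(M)$.

\subsection{Arrangements and their types}

A \emph{symplectic arrangement} is a tuple $\N=(N_1,\dotsc,N_r)$ of distinct closed connected symplectic submanifolds of positive codimension, such that each connected component of each $N_a\cap N_b$ is again a member.
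Points are allowed.
We number the members by nondecreasing dimension, and write $a\preceq b$ if $N_a\subseteq N_b$.
Thus $a\prec b$ implies $a<b$.
The \emph{star} of $N_b$ is the family $(N_c)_{c\succeq b}$.
Let $I_a$ denote the ideal of functions vanishing on $N_a$.

The arrangement is \emph{clean} if $T(N_a\cap N_b)=TN_a\cap TN_b$ for all $a,b$.
By induction, every subfamily then intersects cleanly.
The arrangement has \emph{finite multiplicities} if, for $a\neq b$ and $p\in N_a\cap N_b$, the ideal $I_a+I_b$ contains a power of the maximal ideal in the ring of germs at $p$.
In this case distinct members meet in finite sets.

Put $\G=\prod_a\Gr_{N_a}(M)$.
For $l\geq1$ let $\X^l$ be the set of all $\N'\in\G$ with the following properties:
\begin{enumerate}[(i)]
\item $N_b'\subseteq N_c'$ whenever $b\preceq c$.
\item For all $b$, $p\in N_b$ and $p'\in N_b'$, there is a germ of a symplectomorphism $\phi\colon(M,p)\to(M,p')$ such that $j^l_{p'}\phi(N_c)=j^l_{p'}N'_c$ for all $c\succeq b$.
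\end{enumerate}
We call $\N$ \emph{homogeneous} if $\N\in\X^l$ for all $l$.
In this case we let
\[
\Arr_\N(M)\subseteq\bigcap_l\X^l\subseteq\G
\]
denote the set of those symplectic arrangements in $\bigcap_l\X^l$ whose inclusions are exactly those of $\N$.
These are the \emph{arrangements of type $\N$}.
Each of them is homogeneous and defines the same set $\Arr_\N(M)$.

The components of an intersection are the maximal members contained in it, so they can be read off from $\preceq$.
It follows that cleanness depends only on the type.
By Nakayama's lemma, so does finiteness of the multiplicities.

\begin{example}\label{E:linear}
Suppose every point is the center of a Darboux chart in which the members through it are linear subspaces.
Then $\N$ is clean.
It is also homogeneous, since in such a chart the translations along $N_b$ preserve its star.
This covers the following cases.
\begin{enumerate}[(a)]
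\item Arrangements in which any two members are nested or disjoint.
Indeed, a Darboux chart on a symplectic submanifold extends to one on the ambient manifold.
Here the local models depend only on the dimensions.
\item Arbitrary arrangements of projective subspaces in $\mathbb CP^n$.
Use the Darboux chart $z\mapsto z/\sqrt{1+|z|^2}$ in affine coordinates.
\item The components of the fixed point sets of finitely many subgroups of a compact Lie group acting symplectically on a closed manifold, together with their intersections, $M$ itself being omitted.
Use the equivariant Darboux theorem.
\end{enumerate}
\end{example}

\begin{example}
An arrangement with finite multiplicities is always homogeneous, because a member of positive dimension is the only element of its star.
After adding the intersection points, this includes generic tuples of symplectic submanifolds with $\dim N_a+\dim N_b\leq\dim M$ for $a\neq b$.
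By the local Nullstellensatz it also includes all finite families of closed complex submanifolds of a K\"ahler manifold with isolated intersections, tangent or not.
\end{example}

\subsection{Extensions with prescribed vanishing}

The next lemma is the point where cleanness is used.
It is essential that no order of vanishing is lost in it.

\begin{lemma}\label{L:ext}
Let $\N$ be clean, and let $B$ be a vector bundle over an open neighborhood $U$ of $N_b$.
For $a<b$ let $k_a\geq0$ be integers with $k_a\geq\sum_{a<c<b}k_c$.
Then there is a continuous linear map $E\colon\Gamma(B|_{N_b})\to\Gamma(B)$ with the following properties:
\begin{enumerate}[(a)]
\item Every $E\sigma$ is supported in a fixed compact set, and has order $\geq k_a$ along $N_a\cap U$ for all $a<b$.
\item If $\sigma$ has order $\geq k_a$ along $N_a$ for all $a\prec b$, then $E\sigma|_{N_b}=\sigma$.
\end{enumerate}
In particular, $\sigma\mapsto E\sigma|_{N_b}$ is a continuous projection onto the space of sections considered in (b).
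\end{lemma}

\begin{proof}
For $a<b$ define $d_a=k_a-\sum_{c\succ a,\,c<b}d_c$ by descending recursion.
The hypothesis gives $0\leq d_a\leq k_a$.
Let $\mu(x)$ be the sum of the $d_a$ over all $a<b$ with $x\in N_a$.
Then $\mu\geq k_a$ on $N_a$, with equality at those points for which $N_a$ is the smallest member containing them.
For a point of $N_b$, this smallest member lies in $N_b$.
Hence a section as in (b) has order $\geq\mu(x)$ at every $x\in N_b$.

Near a point of $N_b$ choose a trivialization of $B$, a retraction $\pi$ onto $N_b$, and generators of the ideals $I_a$.
By cleanness, their restrictions generate the ideals of the submanifolds $N_a\cap N_b$ in $N_b$.
Apply Lemma~\ref{L:div} to these submanifolds, repeating $N_a\cap N_b$ exactly $d_a$ times.
We obtain continuous linear operators $D_\alpha$, and products of generators $y_\alpha\in\prod_{a<b}I_a^{d_a}$, such that locally $\sigma=\sum y_\alpha|_{N_b}D_\alpha\sigma$ for all $\sigma$ as in (b).
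The local extension $\sum y_\alpha\pi^*D_\alpha\sigma$ is defined for every $\sigma$, and has order $\geq\mu(x)$ at every $x$.
Now patch with finitely many cutoff functions whose sum is one on $N_b$.
\end{proof}

We fix the numbers
\[
m_a=3^{r+1-a},\qquad\text{so that}\qquad m_a\geq2\sum_{c>a}m_c.
\]
Let $0\leq j\leq m_b$ and let $\nu$ be the normal bundle of $N_b$.
For a vector bundle $C$ over $N_b$ put
\[
\Gamma_j(C)=\bigl\{\sigma\in\Gamma(C):\sigma\text{ has order }\geq m_a+1-j\text{ along }N_a\text{ for all }a\prec b\bigr\}.
\]

\begin{lemma}\label{L:ham}
Let $\N$ be clean. Then $\Gamma_j(C)$ is a complemented subspace of $\Gamma(C)$.
Moreover, there is a continuous linear map $h\colon\Gamma_j(S^{j+1}\nu^*)\to C^\infty(M)$, with supports in a fixed compact set, such that $h(\sigma)$ has order $\geq m_a+2$ along $N_a$ for all $a<b$, and its Taylor polynomial of degree $j+1$ at each $p\in N_b$ is $\sigma(p)$.
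\end{lemma}

\begin{proof}
Put $k_a=m_a+1-j$ if $a\prec b$, and $k_a=m_a+2$ for the other $a<b$.
Then $\sum_{a<c<b}k_c\leq2\sum_{a<c<b}m_c\leq m_a-2m_b\leq k_a$.
So Lemma~\ref{L:ext} applies to the pullback of $C$ to a tubular neighborhood, which gives the first assertion.
For $C=S^{j+1}\nu^*$ and small $v\in\nu$ put
\begin{equation}\label{E:h}
h(\sigma)(\exp v)=(E\sigma)(\exp v)(v,\dotsc,v),
\end{equation}
and extend by zero.
Along $N_b$, the factors $v$ raise the order by $j+1$.
\end{proof}

\subsection{Adapted frames}\label{SS:frames}

Let $\N$ be homogeneous.
We encode the stars by reductions of higher order frame bundles, as is customary in the theory of Lie pseudogroups, cf.~\cite{SS}.

Let $P^j\to M$ be the principal bundle of $j$-jets at $0$ of symplectic germs $(\R^{2n},0)\to M$.
Its structure group $G^j$ is a real algebraic group, and $P^0=M$.
Local symplectomorphisms of $M$ act on $P^j$ from the left.

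Fix $b$.
Reading the star of $N_b$ in a Darboux chart centered on $N_b$, we obtain a tuple of germs at $0\in\R^{2n}$, which we call the model.
Let $K^l\subseteq G^l$ be the stabilizer of its $l$-jet.
The orbit $G^l/K^l$ of this jet is semialgebraic, hence an embedded submanifold.
Therefore $O_b^l=P^l/K^l$ is an embedded subbundle in the bundle of tuples of $l$-jets of submanifolds of $M$.
For $\N'\in\X^l$, the $l$-jets of the star $(N'_c)_{c\succeq b}$ form a smooth section of $O_b^l$ over $N'_b$.
Its preimage $Q^l(\N')\subseteq P^l$ is a principal $K^l$ bundle over $N_b'$.

For fixed $j$, the images of the groups $K^l$ in $G^j$ decrease with $l$.
Being semialgebraic subgroups, they are closed and have finitely many components.
Hence they are eventually equal to a group $H^j=H_b^j$.
For large $l$ and $\N'\in\X^l$, the image of $Q^l(\N')$ is thus a principal $H^j$ bundle
\[
R_b^j(\N')\subseteq P^j
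\]
over $N_b'$, which does not depend on $l$.
We denote the corresponding section of $P^j/H^j$ by $\bar R_b^j(\N')$.
Note that $R_b^0(\N')=N'_b$, that $R_b^{j+1}$ maps onto $R_b^j$, and that $R_b^j(\phi\N')=\phi R_b^j(\N')$ for symplectic $\phi$.

Choose $l_0\geq m_1$ so large that $K^{l_0}$ maps onto $H_b^j$ for all $b$ and all $j\leq m_b$, and put
\[
\X=\X^{l_0+m_1}.
\]

\begin{lemma}\label{L:compare}
Let $\N'\in\X$, $p\in N_a$ and $i\leq m_a$.
Suppose $R_a^i(\N')$ and $R_a^i(\N)$ have the same fiber over $p$.
Then there is a symplectic germ $\phi$ with $j_p^i\phi=\id$ such that, for all $b\succeq a$ and $j\leq m_b$, the submanifolds $R_b^j(\N')$ and $\phi R_b^j(\N)$ have the same fiber over $p$, and contact of order $m_1$ along it.
\end{lemma}

\begin{proof}
Lift a point of the common fiber to frames $u\in Q^{l_0+m_1}(\N)$ and $u'\in Q^{l_0+m_1}(\N')$, and let $\phi$ represent $u'\circ u^{-1}$.
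Then $\phi(N_c)$ and $N'_c$ have the same $(l_0+m_1)$-jet at $p$ for all $c\succeq a$, and in particular for all $c\succeq b$.
Hence the two sections of $O_b^{l_0}$, over $\phi(N_b)$ and over $N_b'$, have contact of order $m_1$ over $p$.
Now project to $P^j/H_b^j$ and take preimages in $P^j$.
\end{proof}

For the rest of this section we write $N=N_b$, drop the index $b$, and fix $p\in N$.
Let $\mathcal O$ be the Poisson algebra of formal power series at $p$, with maximal ideal $\m$.
Lifting Hamiltonian vector fields to $P^j$ gives
\[
T_uP^j=\mathcal O/(\R+\m^{j+2})
\]
for every $u$ over $p$.
A symplectic germ $\phi$ which fixes $u$ acts on this space by $g\mapsto g\circ\phi^{-1}$.
Let $\p\subseteq\mathcal O$ consist of those $g$ for which $X_g$ is formally tangent to all members of the star.
It is closed under brackets, and also under products, since $X_{fg}=fX_g+gX_f$.

\begin{lemma}\label{L:tangent}
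For $u\in R^j(\N)$ over $p$, the space $T_uR^j(\N)$ is the image of $\p$ in $T_uP^j$.
\end{lemma}

\begin{proof}
Let $\p^l$ consist of all $g$ such that, for each $c\succeq b$, the normal component of $X_g|_{N_c}$ has vanishing $l$-jet at $p$.
Thus $\p=\bigcap_l\p^l$.
We claim that the tangent space of $Q^l(\N)$ at a frame $w$ over $p$ is the image of $\p^l$.
A curve through $w$ in $Q^l(\N)$ can be written as $\phi_tw$, where $\phi_0=\id$ and $j^l_p\phi_t^{-1}(N_c)=j^l_pN_c$.
Differentiation gives one inclusion.
Conversely, if $g\in\p^l$, then $X_g(p)\in T_pN$.
Subtracting a vector tangent to $Q^l(\N)$, we may assume $X_g(p)=0$.
Then $X_g$ lies in the Lie algebra of the stabilizer of the $l$-jet of the star, which proves the claim.

As $Q^l(\N)$ maps onto $R^j(\N)$ for large $l$, the image of $\p$ is tangent to $R^j(\N)$.
Conversely, a vector tangent to $R^j(\N)$ can be lifted successively to all $R^l(\N)\subseteq Q^l(\N)$.
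These lifts define a formal power series which lies in every $\p^l$.
\end{proof}

Let $G_p^j$ be the group of $j$-jets of symplectic germs fixing $p$.
Its Lie algebra is $\m^2/\m^{j+2}$.
For $j\geq1$ let $A_p^j\subseteq G^j_p$ be the connected subgroup with Lie algebra $S^{j+1}\nu_p^*$.
Thus $A_p^1=\Spl(\nu_p)$, and $A^j_p$ is a vector group for $j\geq2$.
The following lemma shows that two arrangements of the same type can only begin to differ in the normal directions.

\begin{lemma}\label{L:normal}
Let $\N'\in\X$ and $1\leq j\leq m_b$. If $R^{j-1}(\N')=R^{j-1}(\N)$, then
\[
\bar R^j(\N')(p)\in A^j_p\cdot\bar R^j(\N)(p).
\]
\end{lemma}

\begin{proof}
Choose linear coordinates $(x,y)$ on $T_pM=T_pN\oplus\nu_p$.
The leading terms of the elements of $\p$ span a graded Poisson subalgebra $\gr\p$ of the polynomials on $T_pM$.
By Lemma~\ref{L:tangent} for $R^0(\N)=N$, it contains the coordinates $x_i$.
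Since $T_pN$ is symplectic, $\gr\p$ is therefore stable under the derivations $\partial/\partial x_i$, as well as under multiplication by the $x_i$.
By the same lemma, $\gr^{j+1}\p$ lies in the Lie algebra of the stabilizer of $\bar R^j(\N)(p)$ in $G_p^j$.

Take $\phi$ from Lemma~\ref{L:compare}, with $a=b$ and $i=j-1$.
It maps $\bar R^j(\N)(p)$ to $\bar R^j(\N')(p)$.
It also preserves $T_uR^{j-1}(\N)$ for $u$ over $p$, because $R^{j-1}(\N')=R^{j-1}(\N)$.

If $j=1$, this means $T_p\phi\in\Spl(T_pN)\times\Spl(\nu_p)$.
The first factor is connected, and its Lie algebra is spanned by the $x_ix_k\in\gr^2\p$.
Hence it fixes $\bar R^1(\N)(p)$, and we are done.

If $j\geq2$, then $j^j_p\phi=\exp f$ for a homogeneous polynomial $f$ of degree $j+1$.
For $g\in\p$ and $v=X_g(p)$ we have
\[
g\circ\phi^{-1}\equiv g\pm\partial_vf\mod\m^{j+1}.
\]
By Lemma~\ref{L:tangent}, $\phi$ preserves $\p+\m^{j+1}$.
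Thus $\partial_vf\in\gr\p$ for all $v\in T_pN$, and Taylor's formula gives
\[
f(0,y)-f(x,y)=\sum_{|\alpha|\geq1}\frac{(-x)^\alpha}{\alpha!}\,\partial_x^\alpha f(x,y)\in\gr^{j+1}\p.
\]
The kernel of $G_p^j\to G_p^{j-1}$ is abelian.
Hence $\exp f$ and $\exp f(0,y)\in A_p^j$ have the same effect on $\bar R^j(\N)(p)$.
\end{proof}

\section{Manifolds of symplectic arrangements}\label{S:mfd}

In this section we construct charts on $\Arr_\N(M)$.
An arrangement near $\N$ will be moved back to $\N$ in finitely many steps, beginning with the smallest member, and the data used in these steps will serve as coordinates.
No inverse function theorem for Fr\'echet spaces is involved.

All maps into $\Ham_c(M)$ below are products of time one maps of Hamiltonians which depend smoothly on the parameters and are supported in a fixed compact set.
They are smooth for the regular Lie group structure of \cite[43.13]{KM}.

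\subsection{Reductions}

Let $\N\in\Y'\subseteq\Y\subseteq\G$.
We say that $\Y$ \emph{reduces to} $\Y'$ if there are a Fr\'echet space $F$ and germs of smooth maps
\[
s\colon(F,0)\to(\Ham_c(M),\id),\qquad q\colon(\G,\N)\to(F,0)
\]
such that, for $\N'$ near $\N$ and $v$ near $0$,
\begin{align}
\N'\in\Y&\ \Longrightarrow\ s(q(\N'))^{-1}\N'\in\Y',\label{E:R1}\\
\N'\in\Y'&\ \Longrightarrow\ s(v)\N'\in\Y\text{ and }q(s(v)\N')=v.\label{E:R2}
\end{align}
This relation is transitive.
Indeed, two successive reductions combine to
\[
s(v_1,v_2)=s_1(v_1)s_2(v_2),\qquad
q(\N')=\bigl(q_1(\N'),\,q_2(s_1(q_1(\N'))^{-1}\N')\bigr).
\]

To move a single member we use a controlled form of Hamiltonian isotopy extension.
Given a closed symplectic submanifold $N$ and a function $\kappa\colon N\to\mathbb N$, let $\Gamma^\kappa$ denote the sections which have order $\geq\kappa(x)$ at every $x\in N$.

\begin{lemma}\label{L:move}
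Let $Y\colon\Gamma^\kappa(\nu)\to\mathfrak X(M)$ and $h\colon\Gamma^\kappa(\nu^*)\to C^\infty(M)$ be continuous linear maps, with supports in a fixed compact set, such that $Y(\xi)=\xi$ and $dh(\sigma)=\sigma$ along $N$.
Then there is a smooth germ $s\colon(\Gamma^\kappa(\nu),0)\to(\Ham_c(M),\id)$ such that $s(\xi)$ maps $N$ onto the graph of $\xi$.
Moreover, $j^m_xs(\xi)=\id$ at each point $x\in M$ at which all $Y(\xi)$ vanish and all $h(\sigma)$ have order $\geq m+2$.
\end{lemma}

\begin{proof}
For small $\xi$ and $0\leq t\leq1$, the map $\psi_t=\exp\circ\,tY(\xi)$ is a diffeomorphism, and $N$ is symplectic for $\omega_t=\psi_t^*\omega$.
Define $Z_t$ by $\partial_t\psi_t=T\psi_t\circ Z_t$.
Let $\sigma_t$ be the conormal section of $N$ which agrees with $i_{Z_t}\omega_t$ on $TN^{\omega_t}$.
It is the image of $\xi$ under a vector bundle map, so $\sigma_t\in\Gamma^\kappa(\nu^*)$.
If $i_{W_t}\omega_t=dh(\sigma_t)$, then $W_t-Z_t$ is tangent to $N$.

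Let $\phi_t$ be the isotopy generated by the Hamiltonian $h(\sigma_t)\circ\psi_t^{-1}$.
Then $\psi_t^{-1}\circ\phi_t$ is generated by $W_t-Z_t$, whence $\phi_t(N)=\psi_t(N)$.
Put $s(\xi)=\phi_1$.
A point $x$ as in the last assertion is fixed by $\psi_t$, so the generator of $\phi_t$ has order $\geq m+1$ there.
\end{proof}

\subsection{A tower for clean arrangements}

\begin{proposition}\label{P:clean}
If $\N$ is clean and homogeneous, then $\X$ reduces to $\{\N\}$.
\end{proposition}

\begin{proof}
Order the pairs $(b,j)$ with $1\leq b\leq r$ and $0\leq j\leq m_b$ lexicographically.
Fix such a pair, write $N=N_b$, and put
\begin{align*}
\Y&=\{\N'\in\X:R_a^i(\N')=R_a^i(\N)\text{ for all }(a,i)<(b,j)\},\\
\Y'&=\{\N'\in\Y:R_b^j(\N')=R_b^j(\N)\}.
\end{align*}
For the first pair $\Y=\X$, and for the last one $\Y'=\{\N\}$.
It therefore suffices to show that $\Y$ reduces to $\Y'$.
We will use two observations.
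\begin{enumerate}[(A)]
\item A symplectomorphism preserves $\Y$ if its $m_a$-jet is the identity along $N_a$ for all $a<b$ and, in case $j\geq1$, its $(j-1)$-jet is the identity along $N$.
\item If $\N'\in\Y$ and $a\prec b$, then $R_b^j(\N')$ and $R_b^j(\N)$ have contact of order $m_a-j$ over every $p\in N_a$.
\end{enumerate}
The first holds by equivariance.
The second follows from Lemma~\ref{L:compare} with $i=m_a$, since a germ with $j_p^{m_a}\phi=\id$ acts on $P^j$ by a map whose $(m_a-j)$-jet is the identity over $p$.

Suppose $j=0$.
Put $F=\Gamma_0(\nu)$.
Write $N_b'$ as the graph of $\xi$, and let $q(\N')$ be the image of $\xi$ under a continuous projection onto $F$.
By (B), $q(\N')=\xi$ for $\N'\in\Y$.
Take $Y$ from Lemma~\ref{L:ext}, with $B=TM$ and $k_a=m_a+1$, and take $h$ from Lemma~\ref{L:ham}.
Then Lemma~\ref{L:move} provides $s$.
By (A), $s(\xi)$ preserves $\Y$.
It maps $N$ onto the graph of $\xi$, so \eqref{E:R1} and \eqref{E:R2} hold.

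Suppose $j\geq1$.
The frames in $R_b^j(\N)$ identify all the groups $A^j_p$ with one algebraic subgroup $A\subseteq G^j$.
It is normalized by $H^j$, because $H^j$ preserves the tangent space of $N$ in the model.
Thus $AH^j$ is a semialgebraic subgroup, and hence closed.
Consequently, the orbits $A_p^j\cdot\bar R_b^j(\N)(p)$ form a closed subbundle $\mathcal B$ of $(P^j/H^j)|_N$.
Consider the map
\[
e\colon S^{j+1}\nu^*\to\mathcal B,\qquad e(\sigma)=\exp(\sigma)\cdot\bar R_b^j(\N).
\]
Its vertical derivative along the zero section is onto.
Choose a subbundle $C\subseteq S^{j+1}\nu^*$ complementary to the kernel.
Then $e|_C$ is a diffeomorphism from a neighborhood of the zero section onto a neighborhood of $\bar R_b^j(\N)$ in $\mathcal B$.
By Lemma~\ref{L:normal}, each $\N'\in\Y$ near $\N$ determines a unique small section $q(\N')$ of $C$ with
\begin{equation}\label{E:q}
\bar R_b^j(\N')=e(q(\N')).
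\end{equation}
By (B), it lies in $F:=\Gamma_j(C)$.

For $\sigma\in F$ let $s(\sigma)$ be the time one map of the Hamiltonian $h(\sigma)$ from Lemma~\ref{L:ham}.
By (A) it preserves $\Y$.
Its $j$-jet at $p\in N$ is $\exp\sigma(p)$, so $s(\sigma)\bar R_b^j(\N)=e(\sigma)$.
Together with \eqref{E:q} this gives \eqref{E:R1} and \eqref{E:R2}.

It remains to extend $q$ to a smooth map on a neighborhood of $\N$ in $\G$.
For $c\succeq b$ write $N_c'$ as the graph of $\xi_c$, and subtract from $\xi_c$ a continuous linear extension of $\xi_c|_N$ to $N_c$.
The resulting graphs contain $N$.
Take their $l_0$-jets along $N$ and apply, in this order, a fiberwise neighborhood retraction onto $O_b^{l_0}$, the projection to $P^j/H^j$, a fiberwise neighborhood retraction onto $\mathcal B$, the inverse of $e|_C$, and a continuous projection $\Gamma(C)\to F$.
As $N$ is compact, this defines a smooth map near $\N$.
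On $\Y$ the subtraction, the retractions and the last projection have no effect, so we recover \eqref{E:q}.
\end{proof}

\subsection{Isolated tangencies}

\begin{proposition}\label{P:finite}
If $\N$ has finite multiplicities, then $\X^l$ reduces to $\{\N\}$ for large $l$.
\end{proposition}

\begin{proof}
Call the members of dimension zero marked points.
The ideal $I_b+\prod_{a\neq b}I_a^2$ contains $\prod_{a\neq b}(I_a+I_b)^2$.
So we may choose $l$ such that, for all $b$ and at all marked points, it contains the $(l+1)$-th power of the maximal ideal.

The $l$-jets of the stars at the marked points define a map from $\X^l$ to the finite dimensional manifold $O=\prod_{\dim N_a=0}O_a^l$.
This map extends smoothly to a neighborhood of $\N$ in $\G$: in a chart near each marked point, translate the submanifolds of its star normally until they pass through it, take $l$-jets, and retract onto $O$.
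Flows of finitely many Hamiltonians give a map $s\colon\R^{\dim O}\to\Ham_c(M)$ such that $v\mapsto s(v)\cdot j^l\N$ is a local parametrization of $O$.
Hence $\X^l$ reduces to the subset $\Y$ of tuples with the same marked points as $\N$, and the same $l$-jets there.

Let $N_b$ have positive dimension.
Let $\kappa$ be $l+1$ at the marked points on $N_b$, and zero elsewhere.
Near such a point, Taylor's formula writes $\sigma\in\Gamma^\kappa$ as $\sum_{|\alpha|=l+1}x^\alpha\sigma_\alpha$, where $x$ are coordinates on $N_b$ and $\sigma_\alpha$ depends continuously and linearly on $\sigma$.
Each $x^\alpha$ is the restriction of an element of $\prod_{a\neq b}I_a^2$.
Away from the marked points, $N_b$ meets no other member.
A partition of unity thus gives a continuous linear extension operator $E$ on $\Gamma^\kappa$ whose values have order $\geq2$ along all other members.

Apply Lemma~\ref{L:move} with $Y=E$ and with $h$ as in \eqref{E:h}.
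We obtain maps $s(\xi)$ which take $N_b$ to the graph of $\xi\in\Gamma^\kappa(\nu)$ and fix all other members pointwise.
They preserve the $l$-jets of $\N$ at the marked points, hence they preserve $\Y$.
They also preserve each condition $N'_a=N_a$ with $a\neq b$.
On $\Y$, the submanifold $N_b'$ is the graph of an element of $\Gamma^\kappa(\nu)$, a closed subspace of finite codimension, and we let $q$ be a projection onto it.
In this way the conditions $N_b'=N_b$ are imposed one after the other by reductions.
\end{proof}

\subsection{The smooth structure}

We call $\N$ \emph{admissible} if it is clean and homogeneous, or if it has finite multiplicities.

\begin{theorem}\label{T:mfd}
For an admissible symplectic arrangement $\N$ we have:
\begin{enumerate}[(a)]
\item $\Arr_\N(M)$, with the topology induced from $\G$, is a Fr\'echet manifold.
A map into it is smooth if and only if it is smooth as a map into $\G$.
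\item Its tangent space at $\N$ is
\begin{equation}\label{E:T}
\bigl\{(X_f|_{N_a}\bmod TN_a)_a:f\in C_c^\infty(M)\bigr\},
\end{equation}
and this is a closed complemented subspace of $T_\N\G$.
\item The action of $\Ham_c(M)$ admits local smooth sections.
Its orbits are the connected components of $\Arr_\N(M)$.
\item For some $l$, the sets $\Arr_\N(M)$ and $\X^l$ coincide near $\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{P:clean} and \ref{P:finite}, some $\X^l$ reduces to $\{\N\}$.
Put $\Phi(v)=s(v)\N$.
Then $q\circ\Phi=\id$ near $0$, and $\Phi\circ q=\id$ on $\X^l$ near $\N$.
Since $\Phi$ takes values in the orbit of $\N$, this proves (d).
It also shows that $q$ restricts to a chart, and that $s\circ q$ is a local section of the action.

The same applies at every point of $\Arr_\N(M)$.
The maps $q$ are smooth on open subsets of $\G$, and the maps $\Phi$ are smooth into $\G$.
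This gives the smoothness of the chart changes, and the rest of (a).
The orbits are open and connected, whence (c).
Finally, the derivative of $\Phi\circ q$ at $\N$ is a continuous projection onto the tangent space.
The tangent space contains \eqref{E:T} by (a), and is contained in it because $\Phi(v)=s(v)\N$.
\end{proof}

\begin{remark}
The order $l$ in (d) cannot be bounded in terms of $\dim M$.
Take $k$ lines through a point of $\mathbb CP^2$, and $l\geq2$.
The $l$-jets at this point of their perturbations with unchanged $(l-1)$-jets depend on $2k(l+1)$ parameters.
For large $k$ this exceeds $\dim G^l$, so there are new invariants of order $l$.
\end{remark}

\section{Coadjoint orbits of symplectic arrangements}\label{S:orbits}

We now equip $\Arr_\N(M)$ with a symplectic form and identify its components with coadjoint orbits, following the pattern of \cite[Section~4]{HV20}.
The Lie algebra $\ham_c(M)$ is identified with $C_c^\infty(M)$ if $M$ is noncompact, and with the functions of integral zero if $M$ is closed.

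\subsection{The symplectic form and the moment map}

Recall from \cite{HV04} and \cite[Section~4.1]{HV20} that the Grassmannian of closed symplectic submanifolds of dimension $2k$ carries the closed invariant $2$-form
\[
(\xi,\eta)\mapsto\int_N\omega(\xi,\eta)\,\omega^k,\qquad\xi,\eta\in\Gamma(TN^\omega).
\]
The action of the Hamiltonian group has the equivariant moment map which assigns to $N$ the functional $f\mapsto\int_Nf\omega^k$.

Let $\N$ be admissible.
A \emph{system of weights} consists of real numbers $\lambda_1,\dotsc,\lambda_r$, where $\lambda_a=0$ is allowed only if $N_a$ is a component of the intersection of the members properly containing it.
Thus the intersections may be left unweighted.
By restriction from the product of the Grassmannians, we obtain on $\Arr_\N(M)$ a closed $2$-form and an equivariant moment map:
\begin{equation}\label{E:OmJ}
\Omega_{\N'}(\xi,\eta)=\sum_a\lambda_a\int_{N'_a}\omega(\xi_a,\eta_a)\,\omega^{n_a},\qquad
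\langle J(\N'),f\rangle=\sum_a\lambda_a\int_{N'_a}f\,\omega^{n_a}.
\end{equation}

\begin{proposition}\label{P:nondeg}
The form $\Omega$ is weakly nondegenerate.
\end{proposition}

\begin{proof}
It suffices to consider the point $\N$.
Let $\xi\in\ker\Omega_\N$.
By Theorem~\ref{T:mfd}(b) it is induced by some $X_f$.
We show $\xi_a=0$ by descending induction on $a$.

If $\lambda_a=0$, then the flow of $X_f$ preserves all members properly containing $N_a$, and hence $N_a$ itself.
Suppose $\lambda_a\neq0$.
The set $N_a\setminus\bigcup_{c<a}N_c$ is open and dense in $N_a$.
Every normal section $\eta_a$ with compact support in this set is induced by a Hamiltonian which vanishes near $\bigcup_{c<a}N_c$.
For the corresponding tangent vector $\eta$, only the $a$-th term of $\Omega_\N(\xi,\eta)$ survives.
Thus $\int_{N_a}\omega(\xi_a,\eta_a)\,\omega^{n_a}=0$ for all such $\eta_a$, and $\xi_a=0$.
\end{proof}

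Let $\Delta$ be the finite group of permutations of the indices which preserve the weights and map $\Arr_\N(M)$ to itself.
It acts freely, commutes with $\Ham_c(M)$, and preserves $\Omega$ and $J$.
If the weights are distinct, it is trivial.

\begin{lemma}\label{L:inj}
The map $J$ descends to an injective map on $\Arr_\N(M)/\Delta$.
\end{lemma}

\begin{proof}
Suppose $J(\N')=J(\N'')$.
Then the corresponding measures on $M$ agree.
Indeed, for closed $M$ their difference is a multiple of $\omega^n$ supported on a null set.

We show by descending induction on $k$ that $\N'$ and $\N''$ have the same members of dimension $2k$ and nonzero weight, with the same weights.
Subtract the terms of higher dimension from the measure.
Then restrict it to the complement of the union $\Sigma$ of all members of $\N'$ and $\N''$ of dimension less than $2k$.
The set $\Sigma$ is empty or has Hausdorff dimension at most $2k-2$.
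So its complement in a member of dimension $2k$ is connected and dense.
For distinct members of $\N'$ these complements are disjoint.
Those of nonzero weight are therefore the connected components of the support of the restricted measure.
The same holds for $\N''$, which completes the induction.

The remaining members are exactly the remaining components of intersections of members of nonzero weight.
Hence $\N''$ arises from $\N'$ by a permutation preserving the weights.
It maps $\Arr_{\N'}(M)$ onto $\Arr_{\N''}(M)$, so it lies in $\Delta$.
\end{proof}

\subsection{Coadjoint orbits of the Hamiltonian group}

\begin{theorem}\label{T:main}
Let $(M,\omega)$ be a connected symplectic manifold.
Let $\N$ be a symplectic arrangement in $M$ which is clean and homogeneous, or which has finite multiplicities, and fix a system of weights.
Then $(\Arr_\N(M)/\Delta,\Omega)$ is a symplectic Fr\'echet manifold, on which the action of $\Ham_c(M)$ admits local smooth sections.
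The moment map $J$ in \eqref{E:OmJ} maps each connected component bijectively onto a coadjoint orbit of $\Ham_c(M)$, and pulls back the Kostant--Kirillov--Souriau form to $\Omega$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{T:mfd} and Proposition~\ref{P:nondeg}.
By Theorem~\ref{T:mfd}, the action is transitive and infinitesimally transitive on each component.
For such an action, an injective equivariant moment map is a bijection onto a coadjoint orbit which matches the two symplectic forms \cite[Proposition~A.1]{HV20}.
Injectivity is Lemma~\ref{L:inj}.
\end{proof}

\begin{remark}
Given a symplectic nonlinear flag, let $\N$ consist of the connected components of its submanifolds, with $M$ omitted if it occurs, and put $\lambda_a=1$.
By Example~\ref{E:linear}(a), $\N$ is admissible and all nearby flags have the same type.
So the component of $\N$ in $\Arr_\N(M)/\Delta$ is the component of the flag in the manifold of symplectic nonlinear flags.
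For closed $M$ we recover \cite[Theorem~4.5]{HV20}.
\end{remark}

\subsection{On the hypotheses}

Homogeneity was defined by a formal condition.
It turns out to be equivalent to a global one.

\begin{corollary}
A clean symplectic arrangement is homogeneous if and only if, for each $b$, the Hamiltonian diffeomorphisms which preserve every member containing $N_b$ act transitively on $N_b$.
\end{corollary}

\begin{proof}
Transitivity clearly implies homogeneity.
Conversely, let $\N$ be homogeneous and $\dim N_b>0$.
Take the star of $N_b$, the components of the intersections of its members, and one point $p\in N_b$.
This is a clean homogeneous arrangement.
Each of its members of positive dimension which meets $N_b$ contains $N_b$, so its type does not depend on $p$.
Since $N_b$ is connected, all these arrangements lie in one orbit by Theorem~\ref{T:mfd}(c).
\end{proof}

Let $L$ be a component of the intersection of two members $N$ and $N'$.
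Along $L$ we have the symplectic projections $\Pi$ and $\Pi'$ of $TM$ onto $TN$ and $TN'$.
They define a function
\[
\theta=\tr(\Pi\Pi')\in C^\infty(L).
\]
In the generic situations of \cite{DJZ} it is, up to a constant, the sum of the characteristic numbers introduced there.
It shows that beyond flags the type must be prescribed.

\begin{proposition}
For a clean symplectic arrangement $\N$ the following are equivalent:
\begin{enumerate}[(a)]
\item Any two members are nested or disjoint.
\item The $\Ham_c(M)$ orbit of $\N$ contains $\psi(\N)$ for all $\psi\in\Diff_c(M)$ near the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
Example~\ref{E:linear}(a) and Theorem~\ref{T:mfd} show that (a) implies (b).
If (a) fails, there are $N,N',L$ as above with $L\neq N,N'$.
The number $\int_L\theta\,\omega^k$, where $2k=\dim L$, is constant on Hamiltonian orbits.

Fix $p\in L$.
The differentials of the functions vanishing on $N'$ restrict onto the annihilator of $T_pL$ in $T_p^*N$, a nonzero symplectic subspace.
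So there are $u_1,u_2$ vanishing on $N'$ whose Poisson bracket $\{u_1,u_2\}_N$ in $N$ is nonzero at $p$.
Choose $u_1',u_2'$ in the same way, with $N$ and $N'$ interchanged.
For a bump function $\chi$ with small support around $p$, put
\[
\omega_t=\omega+t\,d\bigl(\chi(u_1du_1'+u_2du_2')\bigr).
\]
The restrictions of $\omega_t$ to $N$ and $N'$ do not depend on $t$.
Along $L$, the pairing of $TN$ with $TN'$ changes by $t\chi\sum du_i\otimes du_i'$.
Hence $\theta$, computed with $\omega_t$, is a quadratic polynomial in $t$ with leading coefficient $\pm2\chi^2\{u_1,u_2\}_N\{u'_1,u'_2\}_{N'}$.
Its integral over $L$ is therefore not constant.
By Moser's argument, $\omega_t=\psi_t^*\omega$ for small $t$ and a compactly supported isotopy $\psi_t$.
So $\psi_t(\N)$ meets uncountably many orbits for $t$ in any neighborhood of $0$.
\end{proof}

We close with two examples in which the space \eqref{E:T} is not closed.
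In these cases the orbit is not a submanifold of $\G$ with infinitesimally transitive action, and Theorem~\ref{T:mfd} has no analogue.

\begin{example}[Homogeneity cannot be omitted]
Let $M=T^2\times\mathbb CP^2$ with $T^2=\R^2/2\pi\mathbb Z^2$, and fix $o\in\mathbb CP^2$.
Let $\ell_s$ be the line through $o$ with direction $(\cos s,\sin s)$ in a unitary basis.
Choose $\vartheta\colon T^2\to(0,\pi/2)$, depending only on $x_1$, with $\vartheta'=e^{-2/x_1^2}$ near $x_1=0$.
Then
\[
L=T^2\times\{o\},\qquad N=T^2\times\ell_0,\qquad N'=\{(x,y):y\in\ell_{\vartheta(x)}\}
\]
form a clean symplectic arrangement, with $\theta=2+2\cos^2\vartheta$.

Let $\xi_u\in T_\N\G$ be the velocity of the deformation $\vartheta+tu$.
Hamiltonians $f$ on $T^2$ induce all $\xi_u$ with $u=\pm\vartheta'\,\partial f/\partial x_2$.
Conversely, suppose $\xi_u$ is induced by a Hamiltonian vector field $X$ on $M$.
Then $X$ is tangent to $L$, and comparing the variations of $\theta$ gives $u=-d\vartheta(X|_L)$, a smooth multiple of $\vartheta'$.
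Now take $u=\chi(x_1)e^{-1/x_1^2}\cos x_2$, where $\chi$ is a bump function with small support around $0$.
This is not a smooth multiple of $\vartheta'$.
But cutting it off near $x_1=0$ shows that it is a limit of functions $\vartheta'\,\partial f/\partial x_2$.
\end{example}

\begin{example}[Flat tangencies cannot be admitted]
Let $\varphi\geq0$ be a smooth function on $T^2$ with a single zero $p$, equal to $e^{-1/|x|^2}$ in coordinates centered at $p$.
In $T^2\times\R^2$ consider the point $(p,0)$, the zero section $N$, and the graph $N'$ of $(\varphi,0)$.
This is a homogeneous symplectic arrangement.
If a vector field is tangent to $N$, its last component along $N'$ is $O(\varphi)$.
So the velocity of the deformation $(\varphi,t\sqrt\varphi)$ of $N'$ does not lie in \eqref{E:T}.
But it is flat at $p$, hence a limit of velocities supported away from $p$, and these lie in \eqref{E:T}.
\end{example}

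\appendix
\section{Division by products of ideals}

For ideals generated by linear forms in a polynomial ring, Conca and Herzog proved $I_1\dotsm I_d=\bigcap_A(\sum_{i\in A}I_i)^{|A|}$, where $A$ runs over the nonempty sets of indices \cite[Lemma~3.2]{CH}.
We need a version for smooth submanifolds, with continuous linear coefficients.
The proof adapts their induction by hyperplane sections.

\begin{lemma}\label{L:div}
Let $L_1,\dotsc,L_d$ be submanifolds of a manifold $W$, closed as subsets and not necessarily distinct, such that every subfamily intersects cleanly.
Let $\mu(x)$ be the number of indices $i$ with $x\in L_i$.
Suppose that finitely many functions $y_{i,\alpha}$ generate the ideal of $L_i$ near $p\in W$.
Then there are a neighborhood $V$ of $p$ and continuous linear maps $D_{\alpha_1\dots\alpha_d}\colon C^\infty(W)\to C^\infty(V)$ such that
\[
f|_V=\sum y_{1,\alpha_1}\dotsm y_{d,\alpha_d}\,D_{\alpha_1\dots\alpha_d}f
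\]
whenever $f$ has order $\geq\mu(x)$ at every $x\in W$.
\end{lemma}

\begin{proof}
We use induction on $d+\dim W$ and shrink $W$ around $p$ as needed.
The case $d=0$ is trivial.
If $p\notin L_i$, then the $y_{i,\alpha}$ generate the unit ideal near $p$, and $L_i$ can be discarded.
So assume $p\in L:=\bigcap_iL_i$.
If $L$ is a neighborhood of $p$, then $f$ vanishes near $p$.

Otherwise write $L_A=\bigcap_{i\in A}L_i$, with $L_\emptyset=W$.
Choose a function $z$ vanishing on $L$ whose differential is nonzero on each of the finitely many spaces $T_pL_A\neq T_pL$.
Near $p$, each $L_A$ then either equals $L$ or is transverse to the hypersurface $H=\{z=0\}$.
Hence the $L_i\cap H$ satisfy the hypotheses in $H$, with generators $y_{i,\alpha}|_H$.
Let $D'_\alpha$ be the operators given by induction, and abbreviate $y_\alpha=y_{1,\alpha_1}\dotsm y_{d,\alpha_d}$.
Identify $W$ with $H\times(-\varepsilon,\varepsilon)$, with projections $\pi$ and $z$, and put
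\[
g=f-\sum y_\alpha\,\pi^*D'_\alpha(f|_H),\qquad
f_1=\frac{g-\pi^*(g|_H)}z.
\]
The function $f_1$ is smooth and depends continuously and linearly on $f$.

Suppose $f$ has order $\geq\mu$ everywhere.
Then $g|_H=0$, and $zf_1=g$ has order $\geq\mu$ everywhere.
So $f_1$ has order $\geq\mu$ off $H$, and order $\geq d-1$ along $L$.
Let $x\in H\setminus L$ and $A=\{i:x\in L_i\}$.
Then $L_A$ is transverse to $H$, so $x$ is a limit of points of $L_A\setminus H$.
At these points $f_1$ has order $\geq|A|=\mu(x)$, and by continuity it has this order at $x$ too.

Consequently, for each $i$, the function $f_1$ satisfies the order condition for the family with $L_i$ omitted.
By induction it has an expansion for each of these $d$ families.
By cleanness, all the $y_{i,\alpha}$ together generate the ideal of $L$, so $z=\sum_{i,\alpha}w_{i,\alpha}y_{i,\alpha}$ with fixed functions $w_{i,\alpha}$.
Thus
\[
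f=\sum y_\alpha\,\pi^*D'_\alpha(f|_H)+\sum_{i,\alpha}w_{i,\alpha}\,y_{i,\alpha}\,f_1.
\]
In the terms with index $i$, insert the expansion of $f_1$ which omits $L_i$.
This gives the required formula.
\end{proof}

\end{document}
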